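\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title[On the displacement of optimal habitats]{On the displacement of optimal habitats as their area increases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sets $E$ of given area that minimize the first Dirichlet eigenvalue of $-\Delta-\alpha\ind_E$ in a planar domain. These sets describe the best habitats for a diffusing population, and also optimal composite membranes. In 2000, Chanillo, Grieser, and Kurata asked whether they increase with their area in domains where they are unique. We show that the answer is negative, even for convex domains. For every $\alpha>0$ and every integer $k$, there is a trapezoid in which the optimal set is unique for every area, and in which $k$ of these sets are pairwise disjoint.

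The main step is a uniqueness theorem in thin convex domains, which holds for all areas simultaneously and for contrasts as large as any fixed multiple of the spectral gap. It rests on the uniqueness and nondegeneracy of the positive solution of a one-dimensional superlinear equation with a convex potential.
\end{abstract}

\maketitle

\section{Introduction}

Protected areas are often created in several stages. It is therefore useful to know whether the best reserve of a given size can be enlarged into the best reserve of a greater size. In reaction-diffusion models, this is a question about eigenvalues. Consider a population whose density satisfies
\begin{equation}\label{eq:model}
N_t=\Delta N+N\bigl(r_0+\alpha\ind_E-N\bigr)\quad\text{in }\Omega,
\qquad N=0\quad\text{on }\partial\Omega .
\end{equation}
Here $r_0$ is the background growth rate, $E\subset\Omega$ is the favorable habitat, and $\alpha>0$ is the contrast between $E$ and its surroundings. The population persists if and only if the first Dirichlet eigenvalue $\lambda_1(E)$ of $-\Delta-\alpha\ind_E$ is smaller than $r_0$. Following Cantrell and Cosner \cite{cc}, one thus looks for the sets of given area that minimize $\lambda_1(E)$ (see also \cite{bhr}, \cite{llnp}, \cite{rh}).

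The same problem describes the membrane of lowest fundamental frequency that can be built from two materials. In a disc, the optimal sets are concentric discs \cite{krein}, \cite{cgiko}, so they are unique and increase with their area. General domains were investigated by Chanillo, Grieser, Imai, Kurata, and Ohnishi \cite{cgiko}. They proved that optimal sets are superlevel sets of their own eigenfunctions, and that they are convex if the domain is smooth and convex and $\alpha$ is small. They also found that symmetry, and hence uniqueness, can fail in annuli and dumbbells, and they conjectured that uniqueness holds in convex domains. Conditional uniqueness results were later obtained by Chanillo and Kenig \cite{ck}, and the regularity of planar optimal membranes was established in \cite{ckt}.

The dependence on the area is the subject of Problem~4 of Chanillo, Grieser, and Kurata \cite{cgk}. In our notation it reads as follows: \emph{for fixed $\alpha$, in a domain where the optimal set is unique, does this set increase with its area?} The uniqueness assumption rules out jumps between competing configurations. Such jumps occur, for instance, in the one-dimensional Robin problem \cite{llnp}. To our knowledge, the question has remained open.

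Here we answer it negatively. In a slightly tapered channel, a very small optimal habitat lies near the middle. As it grows, it slides continuously toward the wider end and leaves its former position entirely. Most of the work consists in proving that the optimal set is unique for \emph{every} area. This cannot be done by perturbation from $\alpha=0$, since the habitat has to displace the eigenfunction substantially.

In section~2, we prove the uniqueness theorem for a class of thin convex domains. In section~3, we apply it to the location of the optimal habitats in a trapezoid. Lastly, in section~4, we restate the results for composite membranes.

\section{Mathematical analysis of optimal habitats in thin convex domains}

The results of this section are stated first, and their proofs are gathered in section~2.4.

\subsection{Formulation of the problem}

Let $\Omega\subset\R^2$ be a bounded convex domain and let $\alpha>0$. For a measurable set $E\subset\Omega$, we put
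\[
\lambda_1(E)=\min\Bigl\{\int_\Omega|\nabla u|^2-\alpha\int_Eu^2:\ u\in H^1_0(\Omega),\ \int_\Omega u^2=1\Bigr\}.
\]
Sets that differ by a null set are identified.

\begin{definition}
Let $0<a<|\Omega|$. A set $E$ of area $a$ is \emph{optimal} if it minimizes $\lambda_1$ among the subsets of $\Omega$ of area $a$. When there is only one such set, we denote it by $E_a$.
\end{definition}

Optimal sets exist for every $a$ \cite[Theorem 1]{cgiko}. In all the domains considered below, $\alpha<\lambda_1(\emptyset)$, so that $\lambda_1(E)>0$. The positive eigenfunction $u$ associated with $E$ then satisfies $-\Delta u>0$ almost everywhere, and its level sets are null. If $E$ is optimal, it maximizes $\int_{E'}u^2$ among the sets $E'$ of the same area. Hence
\begin{equation}\label{eq:level}
E=\{u>t\}\quad\text{for some }t>0.
\end{equation}

Let $V\in C^3([0,1])$ be convex. For small $\e>0$, we consider the convex domain
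\[
\Omega_\e=\Bigl\{(X,Y):\ 0<X<1,\ |Y|<\frac\pi2\,\e\rho(X)\Bigr\},
\qquad \rho=1-\frac{\e^2}{2}V .
\]
It is an isosceles trapezoid when $V$ is affine.

\subsection{The one-dimensional limit}

Eigenfunctions in thin domains are classically approximated by the product of a longitudinal profile and the first transverse mode \cite{gj}, \cite{fs}. Here this product is $\phi(x)\cos y$, with $|y|<\pi/2$. If the threshold in \eqref{eq:level} is normalized to $1$, the habitat becomes $\{\phi(x)\cos y>1\}$. This leads us to define
\[
W(s)=\frac2\pi\int_{-\pi/2}^{\pi/2}\ind_{\{s\cos y>1\}}\cos^2y\,dy,
\qquad g(s)=\alpha sW(s),\qquad G(s)=\int_0^sg .
\]
Thus $W=0$ on $[0,1]$, while for $s>1$,
\begin{equation}\label{eq:W}
W(s)=\frac{2h+\sin 2h}{\pi},\qquad h=\arccos\frac1s .
\end{equation}
The limit problem is
\begin{equation}\label{eq:ode}
-\phi''+(V-\lambda)\phi=g(\phi),\quad \phi>0\quad\text{in }(0,1),\qquad \phi(0)=\phi(1)=0 .
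\end{equation}

\begin{proposition}\label{prop:ode}
Let $\lambda\in\R$ and let $\phi$ be a solution of \eqref{eq:ode}.

{\rm(i)} We have $(\log\phi)''<0$ in $(0,1)$. This also holds when $\alpha=0$.

{\rm(ii)} If $\max\phi>1$, then $\phi$ is the only solution of \eqref{eq:ode}.

{\rm(iii)} If $\max\phi>1$, the only solution $\psi\in H^1_0(0,1)$ of
\begin{equation}\label{eq:lin}
-\psi''+(V-\lambda)\psi=g'(\phi)\psi
\end{equation}
is $\psi=0$.
\end{proposition}

The function $g'$ has a singularity of order $(s-1)^{-1/2}$ at $s=1$. When $\max\phi>1$, part (i) shows that $\phi'\neq0$ wherever $\phi=1$, so $g'(\phi)$ is integrable.

The proof compares the energies of two solutions through their ratio. This device comes from the uniqueness theory for radial solutions; see Kabeya and Tanaka \cite{kt} and Shioji and Watanabe \cite{sw}. Here the convexity of $V$ takes the place of symmetry.

\subsection{Uniqueness for all areas}

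We can now state the main result of this section.

\begin{theorem}\label{th:uniq}
Let $V\in C^3([0,1])$ be convex and let $\alpha>0$. There is $\e_0>0$ such that, for $0<\e<\e_0$ and for every $a\in(0,|\Omega_\e|)$, the domain $\Omega_\e$ contains exactly one optimal set of area $a$.
\end{theorem}

\begin{remark}
The difference between the first two Dirichlet eigenvalues of $\Omega_\e$ stays bounded as $\e\to0$. The contrast may therefore be an arbitrarily large multiple of this gap.
\end{remark}

Uniqueness prevents the optimal set from jumping.

\begin{corollary}\label{cor:cont}
For $0<\e<\e_0$, the map $a\mapsto\ind_{E_a}$ is continuous from $(0,|\Omega_\e|)$ to $L^1(\Omega_\e)$.
\end{corollary}

\subsection{Proofs of the results of section 2}\mbox{}

\begin{proof}[Proof of Proposition \ref{prop:ode}]
(i) Set
\[
S=\phi'^2-(V-\lambda)\phi^2+2G(\phi).
\]
Then $S'=-V'\phi^2$. Since $V'$ is nondecreasing, $S$ attains its minimum at an endpoint. Near the endpoints the equation is linear, so $\phi'$ does not vanish there. Thus
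\begin{equation}\label{eq:S}
S\ge\min\{\phi'(0)^2,\phi'(1)^2\}>0\quad\text{on }[0,1].
\end{equation}
As $W$ is nondecreasing, we have $sg(s)\ge2G(s)$, and $G(s)/s^2$ is nondecreasing. Hence
\[
\phi\phi''-\phi'^2=-S-\bigl(\phi g(\phi)-2G(\phi)\bigr)<0 .
\]

(ii) Let $\phi_1,\phi_2$ be two solutions, with energies $S_1,S_2$, and let $r=\phi_2/\phi_1$. Near each endpoint, both functions solve the same linear equation, so $r$ is constant there. With $J=r^2S_1-S_2$, we have
\begin{equation}\label{eq:ratio}
(\phi_1^2r')'=\alpha\phi_1\phi_2\bigl(W(\phi_1)-W(\phi_2)\bigr),\qquad J'=2rr'S_1 .
\end{equation}
At a zero of $r'$,
\[
J=2\phi_2^2\Bigl(\frac{G(\phi_1)}{\phi_1^2}-\frac{G(\phi_2)}{\phi_2^2}\Bigr).
\]
Assume that $r$ is not constant. Exchanging the solutions if necessary, we find $x_1<x_2$ such that $r'>0$ in $(x_1,x_2)$ and $r'(x_1)=r'(x_2)=0$. The function $(\phi_1^2r')'$ takes both signs in this interval, and so does $r-1$, by \eqref{eq:ratio}. Therefore $r(x_1)<1<r(x_2)$, which gives $J(x_1)\ge0\ge J(x_2)$. This is impossible, since $J'>0$ in $(x_1,x_2)$ by \eqref{eq:S}. Hence $r$ is constant, and $W(\phi_1)\equiv W(\phi_2)$. One of the solutions exceeds $1$ somewhere, and $W$ is strictly increasing on $[1,\infty)$, so $r=1$.

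(iii) Now let $r=\psi/\phi$, which is again constant near each endpoint, and let
\[
J=rS-\phi'\psi'+(V-\lambda)\phi\psi-g(\phi)\psi .
\]
The functions $\phi^2r'$ and $J$ are absolutely continuous, and
\[
(\phi^2r')'=-\alpha\phi^3W'(\phi)\,r,\qquad J'=r'S .
\]
At a zero of $r'$, we have $J=-r(\phi g(\phi)-2G(\phi))$. If $r$ is not constant, we change the sign of $\psi$ if necessary and choose $x_1,x_2$ as above. Then $r(x_1)<0<r(x_2)$, so $J(x_1)\ge0\ge J(x_2)$, and we reach the same contradiction. Thus $r$ is constant. Since $W'(\phi)>0$ where $\phi>1$, this constant is zero.
\end{proof}

Before proving Theorem \ref{th:uniq}, we need some notation and three lemmas. Throughout, $\e$ is small, and $c,C$ are positive constants independent of $\e$ and of the sets considered. We identify $\Omega_\e$ with $R=(0,1)\times(-\pi/2,\pi/2)$ through
\[
x=X,\qquad y=\frac{Y}{\e\rho(X)} .
\]
Then $\partial_X=\partial_x-\sigma y\partial_y$, where $\sigma=\rho'/\rho$ is $O(\e^2)$ in $C^2$. The norms $\|\cdot\|_p$ and the scalar product $\langle\cdot,\cdot\rangle$ refer to the measure
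\[
d\mu=\e^{-1}dX\,dY=\rho\,dx\,dy .
\]
Sobolev norms, including the norm $\|\cdot\|_{1,\infty}$ of $W^{1,\infty}(R)$, are computed in the variables $(x,y)$. The symbols $\nabla$ and $\Delta$ refer to $(X,Y)$. We work with the shifted operator
\[
H=-\Delta-\e^{-2}=-\partial_X^2-\frac{\partial_y^2+1}{\e^2\rho^2}+V_\e,
\qquad V_\e=\frac{\rho^{-2}-1}{\e^2}\longrightarrow V,
\]
and denote its quadratic form by $Q$. Any $v\in H^1_0(R)$ is decomposed as
\[
v=\bar v(x)\cos y+v^\perp,\qquad \bar v=\frac2\pi\int v\cos y\,dy .
\]
Since $\int(v_y^2-v^2)\,dy\ge\frac34\int(v^\perp_y)^2dy$, we have
\begin{equation}\label{eq:coer}
Q(v)+C\|v\|_2^2\ge c\|v\|_*^2,\qquad\text{where}\quad
\|v\|_*^2=\|v\|_{H^1}^2+\e^{-2}\|v^\perp_y\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:grad}
Let $v\in H^1_0$ solve $(H-\lambda)v=f$, with $f\in L^\infty$ and $\lambda$ in a fixed bounded set. Then
\begin{gather}
\|v\|_{1,\infty}\le C\Bigl(\|v\|_2+\|f\|_1+\sqrt{\e\|f\|_1\|f\|_\infty}\Bigr),\label{eq:g1}\\
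\|\bar v''\|_\infty+\e^{-1/2}\|v^\perp\|_{1,\infty}\le C\bigl(\|v\|_2+\|f\|_\infty\bigr).\label{eq:g2}
\end{gather}
If $f=0$, then moreover
\begin{equation}\label{eq:g3}
|\bar v''-(V_\e-\lambda)\bar v|\le C\e^2\|v\|_2,\qquad \|v^\perp\|_\infty\le C\e^{7/2}\|v\|_2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:grad}]
We first note that the solution $z\in H^1_0(\Omega_\e)$ of $-\Delta z=F$ satisfies
\begin{equation}\label{eq:green}
\begin{gathered}
\|z\|_\infty\le C\e^{3/2}\|F\|_2,\qquad \|\nabla z\|_\infty\le C\e\|F\|_\infty,\\
\|\nabla z\|_\infty\le C\sqrt{\e\|F\|_1\|F\|_\infty}.
\end{gathered}
\end{equation}
Indeed, the Green function $\mathcal G$ of $\Omega_\e$ is bounded by that of a strip of width $C\e$, whose norm in $L^2(dX\,dY)$ is at most $C\e$. This gives the first bound.

Comparison with the strip also gives $|z|\le C\e^2\|F\|_\infty$. A barrier in a half-disc of radius $\e$ bounded by a supporting line then yields $|z|\le C\e\|F\|_\infty\operatorname{dist}(\cdot,\partial\Omega_\e)$. The second bound follows from the interior gradient estimate.

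For the third, let $\Phi$ map the unit disc conformally onto $\Omega_\e$, with $\Phi(0)=P'$. Since $\Omega_\e$ is convex, the Marx--Strohh\"acker inequality \cite{stro} states that $\operatorname{Re}[\zeta\Phi'(\zeta)/(\Phi(\zeta)-P')]>1/2$. Hence, at $P=\Phi(\zeta)$,
\[
|\nabla_P\mathcal G(P,P')|=\frac1{2\pi|\zeta\Phi'(\zeta)|}\le\frac1{\pi|P-P'|}.
\]
Thus $|\nabla z|\le2d\|F\|_\infty+\e\|F\|_1/(\pi d)$ for every $d>0$, and we optimize in $d$.

We turn to $v$. It belongs to $H^2$, since the domain is convex \cite[Theorem 3.2.1.2]{gris}, and it is Lipschitz continuous by \eqref{eq:green}. For $F\in H^1$, we have
\[
\int(\partial_XF)\cos y\,dy=\frac{d}{dx}\int F\cos y\,dy+\sigma\int F\,(y\cos y)'\,dy .
\]
Multiplying the equation by $\cos y$, integrating in $y$, and using this identity twice, we get
\begin{equation}\label{eq:proj}
|\bar v''-(V_\e-\lambda)\bar v|\le\int|f|\,dy+C\e^2\|v\|_{1,\infty}.
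\end{equation}
As $\bar v(0)=\bar v(1)=0$, it follows that
\begin{equation}\label{eq:bar}
\|\bar v\|_{C^1}\le C\bigl(\|v\|_2+\|f\|_1+\e^2\|v\|_{1,\infty}\bigr).
\end{equation}
Next, $|\partial_X^2(\bar v\cos y)-\bar v''\cos y|\le C\e^2\|\bar v\|_{C^1}$. Therefore $(H-\lambda)v^\perp=f_1+f_2$, with
\[
|f_1|\le|f|+\int|f|\,dy,\qquad |f_2|\le C\e^2\|v\|_{1,\infty}.
\]
Testing with $v^\perp$ gives $\|v^\perp\|_2\le C\e^2\|f_1+f_2\|_2$. We now write
\[
-\Delta v^\perp=(\e^{-2}+\lambda)v^\perp+f_1+f_2 .
\]
The first bound of \eqref{eq:green} gives
\begin{equation}\label{eq:perp}
\|v^\perp\|_\infty\le C\e^{3/2}\|f_1+f_2\|_2 .
\end{equation}
We apply the third bound of \eqref{eq:green} to $f_1$, and the second one to the other two terms. Since $\|f_1\|_2^2\le\|f_1\|_1\|f_1\|_\infty\le C\|f\|_1\|f\|_\infty$, we obtain
\[
\|v^\perp\|_{1,\infty}\le C\sqrt{\e\|f\|_1\|f\|_\infty}+C\e^2\|v\|_{1,\infty}.
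\]
Adding \eqref{eq:bar} and absorbing the terms $C\e^2\|v\|_{1,\infty}$ proves \eqref{eq:g1}. The last display, \eqref{eq:proj}, and \eqref{eq:perp} then give \eqref{eq:g2} and \eqref{eq:g3}.
\end{proof}

\begin{lemma}\label{lem:comp}
For a measurable set $E\subset R$, let $\lambda$ be the first eigenvalue of $H-\alpha\ind_E$, and let $\hat u>0$ be the eigenfunction with $\|\hat u\|_2=1$.

{\rm(i)} We have $|\lambda|+\|\hat u\|_{1,\infty}\le C$. Given any sequence $\e\to0$ and any sequence of sets $E$, there is a subsequence along which $\lambda\to\lambda_*$ and $\hat u\to\phi(x)\cos y$ in $W^{1,\infty}(R)$, with $\phi>0$ in $(0,1)$.

{\rm(ii)} Assume in addition that $E=\{\hat u>t\}$ and $\mu(E)\to\omega_0\in(0,\pi)$. Then $t\to t_0\in(0,\max\phi)$, the function $\phi/t_0$ solves \eqref{eq:ode} with $\lambda=\lambda_*$, and $\{\phi\cos y>t_0\}$ has area $\omega_0$.

{\rm(iii)} For every $E$ and every $z\in H^1_0$ orthogonal to $\hat u$,
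\[
Q(z)-\int(\lambda+\alpha\ind_E)z^2\,d\mu\ge c\|z\|_*^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
The eigenvalue is bounded below by \eqref{eq:coer}, and above by means of the test function $\sin\pi x\cos y$. The bound on $\hat u$ and its convergence follow from Lemma \ref{lem:grad}. We may assume that $\ind_E$ has a weak-$*$ limit $q$. Against a test function $\zeta(x)\cos y$, the term $\partial_y^2+1$ of $H$ disappears, and in the limit
\begin{equation}\label{eq:weak}
-\phi''+(V-\lambda_*)\phi=\Bigl(\frac{2\alpha}\pi\int q\cos^2y\,dy\Bigr)\phi,\qquad\phi(0)=\phi(1)=0 .
\end{equation}
Since $\phi\ge0$ and $\phi\not\equiv0$, we have $\phi>0$. This proves (i).

The level sets of $\phi\cos y$ are null. In case (ii), any limit $t_0$ of $t$ therefore satisfies $q=\ind_{\{\phi\cos y>t_0\}}$, and the assertions follow.

Suppose that the difference between the first two eigenvalues of $H-\alpha\ind_E$ tends to $0$ along a sequence $\e\to0$. The same compactness argument then produces two nonzero orthogonal solutions of the linear problem \eqref{eq:weak}, which is impossible. Hence the left-hand side in (iii) is at least $c\|z\|_2^2$, and we conclude with \eqref{eq:coer}.
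\end{proof}

For $E=\emptyset$, we denote $\lambda$ and $\hat u$ by $\lambda_0$ and $u_0$. The corresponding limit $\phi_0$ is the first Dirichlet eigenfunction of $-d^2/dx^2+V$. By Proposition \ref{prop:ode}(i), it has a unique maximum point $x_*$, and $\phi_0''(x_*)<0$.

\begin{lemma}\label{lem:max}
As $\e\to0$, we have $u_0\to\phi_0\cos y$ in $C^2_{\rm loc}(R)$. Consequently, $u_0$ has a unique maximum point $p_\e=(x_\e,0)$, with $x_\e\to x_*$, and
\begin{equation}\label{eq:quad}
c|p-p_\e|^2\le u_0(p_\e)-u_0(p)\le C|p-p_\e|^2\quad\text{for all }p=(x,y)\in R .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Let $(x_0,y_0)$ lie in a fixed compact subset of $R$. Let $\tilde\phi$ solve $\tilde\phi''=(V_\e-\lambda_0)\tilde\phi$, with the same Cauchy data as $\bar u_0$ at $x_0$, and set $z=u_0-\tilde\phi\cos y$. For $|x-x_0|\le\e$, estimate \eqref{eq:g3} gives $|\bar u_0-\tilde\phi|\le C\e^4$, and hence $|z|\le C\e^{7/2}$. Moreover,
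\[
(H-\lambda_0)z=F:=\partial_X^2(\tilde\phi\cos y)-\tilde\phi''\cos y,\qquad |F|+\e|\nabla F|\le C\e^2 .
\]
The interior Schauder estimate, in a disc of radius $c\e$ of the $(X,Y)$-plane, shows that the first and second derivatives of $z$ are $O(\e^{3/2})$ at $(x_0,y_0)$. This proves the convergence. The other assertions follow, since $u_0$ is even in $y$ and converges uniformly to a function with a unique, nondegenerate maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
Arguing by contradiction, we assume that along a sequence $\e\to0$ there are distinct optimal sets $E_1,E_2$ with $\mu(E_1)=\mu(E_2)=\omega$. We may assume that $\omega\to\omega_0\in[0,\pi]$, and we extract further subsequences without mention. The two sets have the same shifted eigenvalue $\lambda$. Write $E_i=\{\hat u_i>t_i\}$ and set
\[
u_i=\hat u_i/t_i,\qquad v=u_1-u_2,\qquad \chi=\ind_{E_1}-\ind_{E_2}.
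\]
As is usual in counting steady states (see, e.g., \cite{rc}), we regard $v$ as a solution of a linear problem. Here that problem has a singular coefficient, which we describe first.

\smallskip
\emph{Step 1: the equation for $v$.} Let $u^s=u_2+sv$ for $0\le s\le1$. Given $x_0\in(0,1)$, consider the dilation field
\[
Z=(X-x_0)\partial_X+Y\partial_Y=(x-x_0)\partial_x+\bigl(1-(x-x_0)\sigma\bigr)y\partial_y .
\]
In each of Steps 2, 4, and 5, we will find $x_0$ and $m>0$ such that
\begin{equation}\label{eq:trans}
-Zu^s\ge m\quad\text{on }\{u^s=1\},\quad\text{for all }s\in[0,1].
\end{equation}
These level sets are then compact $C^1$ curves. Denoting arc length in the $(X,Y)$-plane by $dl$, we define a measure $\nu$ by
\[
\int\zeta\,d\nu=\frac1\e\int_0^1\!\int_{\{u^s=1\}}\frac{\zeta}{|\nabla u^s|}\,dl\,ds .
\]
Differentiating $\int_{\{u^s>1\}}\zeta\,d\mu$ with respect to $s$, we obtain
\begin{equation}\label{eq:nu}
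\chi\,d\mu=v\,d\nu,\qquad\text{and in particular}\qquad\int v\,d\nu=0 .
\end{equation}
The divergence theorem for the field $\zeta^2Z$ on $\{u^s>1\}\subset E_1\cup E_2$, together with \eqref{eq:trans}, gives
\begin{equation}\label{eq:trace}
m\int\zeta^2d\nu\le2\int_{E_1\cup E_2}\bigl(\zeta^2+|\zeta|\,|Z\zeta|\bigr)d\mu
\quad\text{for }\zeta\in H^1(R)\cap C(R).
\end{equation}
Finally, $u_i\ind_{E_i}=(u_i-1)^++\ind_{E_i}$. Thus
\begin{equation}\label{eq:diff}
(H-\lambda)v=\alpha\theta v+\alpha\chi,\qquad\text{with}\quad\ind_{E_1\cap E_2}\le\theta\le\ind_{E_1\cup E_2}.
\end{equation}

\smallskip
\emph{Step 2: the case $0<\omega_0<\pi$.} By Lemma \ref{lem:comp}(ii) and Proposition \ref{prop:ode}(ii), $u_1$ and $u_2$ converge in $W^{1,\infty}$ to the same function $U=\phi(x)\cos y$. Here $\phi$ solves \eqref{eq:ode} with $\lambda=\lambda_*$, and $\max\phi>1$. Let $x_0$ be the maximum point of $\phi$. On the compact curve $\{U=1\}$, we have $(x-x_0)U_x+yU_y<0$. Hence \eqref{eq:trans} holds with $m$ independent of $\e$, and \eqref{eq:trace} gives
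\begin{equation}\label{eq:trace2}
\int\zeta^2d\nu\le C\|\zeta\|_2\|\zeta\|_{H^1}.
\end{equation}
Testing \eqref{eq:diff} with $v$ and using \eqref{eq:coer}, \eqref{eq:nu}, and \eqref{eq:trace2}, we find $\|v\|_*\le C\|v\|_2$. Therefore $\tilde v=v/\|v\|_2$ converges, weakly in $H^1$ and strongly in $L^2$, to a function $\psi(x)\cos y$, with $0\ne\psi\in H^1_0(0,1)$. By \eqref{eq:trace2}, we also have $\int(\tilde v-\psi\cos y)^2d\nu\to0$.

The functions $u^s$ converge to $U$ in $C^1$, uniformly in $s$, and $1$ is a regular value of $U$. Hence $\nu$ converges weakly to the measure $\nu_0$ given by arc length on $\{U=1\}$ divided by $(U_x^2+U_y^2)^{1/2}$. This curve consists of the two graphs $y=\pm h(x)$, where $h=\arccos(1/\phi)$. By \eqref{eq:W}, for continuous $\zeta=\zeta(x)$,
\[
\int\zeta\cos^2y\,d\nu_0=\int_{\{\phi>1\}}\frac{2\cos^2h}{\phi\sin h}\,\zeta\,dx=\frac\pi2\int_0^1\phi W'(\phi)\,\zeta\,dx .
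\]
Moreover, $\theta\to\ind_{\{U>1\}}$ almost everywhere. We divide \eqref{eq:diff} by $\|v\|_2$, test with functions $\zeta(x)\cos y$, and pass to the limit. Since $g'(s)=\alpha W(s)+\alpha sW'(s)$, we find that $\psi$ solves \eqref{eq:lin}. This contradicts Proposition \ref{prop:ode}(iii).

\smallskip
\emph{Step 3: an inequality for the extreme cases.} Write $v=\kappa u_1+z$, with $z$ orthogonal to $u_1$. We have $z\neq0$, since otherwise $E_1$ and $E_2$ would be superlevel sets of the same function with the same measure. We claim that, if \eqref{eq:trans} holds and
\begin{equation}\label{eq:hyp}
|\kappa|\le\tfrac12,\qquad u_2\le3\quad\text{on }E_2\setminus E_1,
\end{equation}
then
\begin{equation}\label{eq:gain}
\|z\|_*^2\le C\inf_{b\in\R}\int(z-b)^2d\nu .
\end{equation}
Let $B$ be the quadratic form of $H-\lambda-\alpha\ind_{E_1}$. Its kernel contains $u_1$, and $\int\chi\,d\mu=0$. Lemma \ref{lem:comp}(iii) thus gives
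\[
c\|z\|_*^2\le B(z)=B(u_2)=\alpha\int\chi(1-u_2^2)\,d\mu\le4\alpha\int\chi v\,d\mu=4\alpha\int v^2d\nu .
\]
On the support of $\nu$, we have $|u_1-1|\le|v|$. By \eqref{eq:nu}, for every $b\in\R$,
\[
\int v^2d\nu=\int v(z-b)\,d\nu+\kappa\int v(u_1-1)\,d\nu\le\int v(z-b)\,d\nu+\frac12\int v^2d\nu .
\]
Hence $\int v^2d\nu\le4\int(z-b)^2d\nu$, which proves \eqref{eq:gain}.

\smallskip
\emph{Step 4: the case $\omega_0=\pi$.} By Lemma \ref{lem:comp}(i), $t_i\to0$, and $R\setminus E_i$ lies within distance $o(1)$ of $\partial R$. The same lemma shows that $c_i=\langle u_i,u_0\rangle$ satisfies $c_i\to\infty$ and $\|u_i\|_\infty\le Cc_i$. The function $z_i=u_i-c_iu_0$ solves
\[
(H-\lambda_0)z_i=(\lambda+\alpha-\lambda_0)u_i-\alpha u_i\ind_{\{u_i\le1\}} .
\]
Testing with $u_0$ gives $|\lambda+\alpha-\lambda_0|c_i\le C$, so the right-hand side is bounded. From Lemma \ref{lem:comp}(iii) and \eqref{eq:g1}, we get $\|z_i\|_{1,\infty}\le C$. As $z_i$ vanishes on $\partial R$, it follows that
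\[
u_i=c_iu_0+o(1)\quad\text{uniformly on }R\setminus(E_1\cap E_2).
\]
Evaluating at a point of $E_1\setminus E_2$ and at a point of $E_2\setminus E_1$, we see that $c_1/c_2\to1$. This yields \eqref{eq:hyp}. It also shows that $c^su_0=1+o(1)$ on $\{u^s=1\}$, where $c^s=sc_1+(1-s)c_2$.

Take $x_0=x_\e$. The first eigenfunction $u_0$ is log-concave in the convex domain $\Omega_\e$ \cite{bl}, so $-Zu_0\ge u_0\log(u_0(p_\e)/u_0)$. On $\{u^s=1\}$, we therefore have
\[
-Zu^s\ge\tfrac12\log c^s-C .
\]
Thus \eqref{eq:trans} holds with $m\to\infty$. By \eqref{eq:trace}, $\int z^2d\nu=o(\|z\|_*^2)$, which contradicts \eqref{eq:gain}.

\smallskip
\emph{Step 5: the case $\omega_0=0$.} We have $0\le\lambda_0-\lambda\le\alpha\int_{E_i}\hat u_i^2\,d\mu\le C\omega$. The function $z_i=\hat u_i-\langle\hat u_i,u_0\rangle u_0$ solves
\[
(H-\lambda_0)z_i=f_i:=(\lambda-\lambda_0+\alpha\ind_{E_i})\hat u_i,\qquad\|f_i\|_\infty\le C,\quad\|f_i\|_1\le C\omega .
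\]
Lemma \ref{lem:comp}(iii) and the embedding $H^1(R)\subset L^4(R)$ give $\|z_i\|_2\le C\|f_i\|_{4/3}\le C\omega^{3/4}$. By \eqref{eq:g1},
\[
\|z_i\|_{1,\infty}\le C\bigl(\omega^{3/4}+\sqrt{\e\omega}\bigr)=o(\sqrt\omega).
\]
Together with \eqref{eq:quad}, this shows that
\[
c|p-p_\e|^2-o(\omega)\le\hat u_i(p_\e)-\hat u_i(p)\le C|p-p_\e|^2+o(\omega).
\]
Since $\{\hat u_i>t_i\}$ has measure $\omega$, we deduce that $c\omega\le\hat u_i(p_\e)-t_i\le C\omega$, and then that
\begin{equation}\label{eq:small}
\{|p-p_\e|<c\sqrt\omega\}\subset E_i\subset\{|p-p_\e|<C\sqrt\omega\}.
\end{equation}
In particular, $t_i\to\phi_0(x_*)$ and $v\to0$ uniformly, so \eqref{eq:hyp} holds. The curves $\{u^s=1\}$ lie in the annulus determined by \eqref{eq:small}. With $x_0=x_\e$, Lemma \ref{lem:max} gives $-Zu_0\ge c\omega$ in this annulus, whereas $|Zz_i|=o(\omega)$ there. Hence \eqref{eq:trans} holds with $m=c\omega$.

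Let $K=I\times(-d,d)$ be a square centered at $p_\e$ and containing $E_1\cup E_2$, with $d=C\sqrt\omega$. Set $\eta=(d+\e^2)^{1/2}$ and $T=(-d/\eta,d/\eta)$. Both $\eta$ and $|T|$ tend to $0$. Let $z_T(x)$ be the mean of $z(x,\cdot)$ over $T$, and let $b$ be the mean of $z_T$ over $I$. Since $z_y=-\bar z\sin y+z_y^\perp$ and $\|\bar z\|_\infty\le C\|z\|_*$, we have
\[
\int_{I\times T}z_y^2\le C(d+\e^2)\|z\|_*^2=C\eta^2\|z\|_*^2 .
\]
Therefore
\begin{align*}
\int_K(z-z_T)^2&\le2d\,|T|\int_{I\times T}z_y^2\le Cd^2\eta\|z\|_*^2,\\
\int_K(z_T-b)^2&\le\frac{2d\,|I|^2}{|T|}\int_{I\times T}z_x^2\le Cd^2\eta\|z\|_*^2 .
\end{align*}
On $K$, we have $|Zz|\le Cd(|z_x|+|z_y|)$. Applying \eqref{eq:trace} to $z-b$, we obtain
\[
\int(z-b)^2d\nu\le C(\eta+\sqrt\eta)\|z\|_*^2 .
\]
This contradicts \eqref{eq:gain}, and the theorem is proved.
\end{proof}

\begin{remark}\label{rem:small}
The proof of \eqref{eq:small} involves only one set. It applies to any sequence of optimal sets with $\e\to0$ and $\mu(E)\to0$.
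\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
Fix $\e$. Since the normalized eigenfunctions are uniformly bounded, $\lambda_1(E)$ is a Lipschitz function of $\ind_E\in L^1$. The minimal eigenvalue is thus continuous in $a$. Let $a_j\to a\in(0,|\Omega_\e|)$. Along a subsequence, the eigenfunctions of $E_{a_j}$ converge uniformly, and weakly in $H^2$, to a function $u>0$ with $-\Delta u>0$, and the thresholds converge to some $t$. The level sets of $u$ are null, so $E_{a_j}$ converges in measure to $\{u>t\}$. This set is optimal and has area $a$. By Theorem \ref{th:uniq}, it is $E_a$.
\end{proof}

\section{Effects of the area on the location of the optimal habitat}

We now apply the results of section~2 to a trapezoid. Two effects compete. A very small habitat hardly modifies the eigenfunction, and is best placed at the maximum of $u_0$, near the middle of the channel. A larger habitat of high contrast confines the population, and is best placed where the channel is widest. The next theorem answers the question of \cite{cgk}.

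\begin{theorem}\label{th:half}
Let $\alpha>0$ and $0<\ell<1/2$. There is an isosceles trapezoid $\Omega$, with $\alpha<\lambda_1(\emptyset)$, such that

{\rm(i)} for every $a\in(0,|\Omega|)$, the optimal set $E_a$ is unique;

{\rm(ii)} $E_a\cap E_{\ell|\Omega|}=\emptyset$ for all sufficiently small $a>0$.
\end{theorem}

Thus an optimal habitat covering almost half of the domain may miss the small optimal habitats altogether. The optimal set can in fact be completely replaced any number of times.

\begin{theorem}\label{th:many}
Let $\alpha>0$ and let $k\ge2$ be an integer. There is an isosceles trapezoid $\Omega$, with $\alpha<\lambda_1(\emptyset)$, in which $E_a$ is unique for every $a\in(0,|\Omega|)$ and depends continuously on $a$, and there are areas $a_1<\dots<a_k$ such that $E_{a_1},\dots,E_{a_k}$ are pairwise disjoint.
\end{theorem}

Dilating the domain by a factor $s$ and replacing $\alpha$ by $\alpha/s^2$ maps optimal sets to optimal sets. It is therefore enough to prove each theorem for one value of $\alpha$.

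Let $\phi$ solve \eqref{eq:ode} with $\max\phi>1$. The limit habitat is $\{|y|<h(x)\}$, where $h=\arccos(1/\phi)$ on the interval $I=\{\phi>1\}$ and $h=0$ elsewhere. The function $s\mapsto\arccos(e^{-s})$ is increasing and concave for $s\ge0$. By Proposition \ref{prop:ode}(i),
\begin{equation}\label{eq:conc}
h\text{ is concave on }\overline I .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:half}]
Fix $\ell'\in(\ell,1/2)$ and take $V(x)=\beta x$, with $\beta>0$. As $\beta\to0$, the point $x_*$ tends to $1/2$. We fix $\beta$ so that $x_*>\ell'$. Let $\Lambda$ be the first Dirichlet eigenvalue of $-d^2/dx^2+V$ on $(0,\ell)$.

For each $\alpha$, we apply Lemma \ref{lem:comp} to the optimal sets of area $\ell|\Omega_\e|$. Along a sequence $\e\to0$, we obtain a number $\lambda_*$ and a solution $\phi$ of \eqref{eq:ode} with
\begin{equation}\label{eq:area}
\int_0^12h\,dx=\pi\ell .
\end{equation}
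We compare the optimal set with the set $\{X<\ell_\e\}$ of the same area, where $\ell_\e\to\ell$. Using test functions $\zeta(x)\cos y$ with $\zeta\in C_c^\infty(0,\ell)$, we get $\lambda_*+\alpha\le\Lambda$. Hence the function $\psi_\alpha=\phi/\|\phi\|_{L^2(0,1)}$ satisfies
\begin{equation}\label{eq:energy}
\int_0^1\bigl(\psi_\alpha'^2+V\psi_\alpha^2\bigr)dx+\alpha\int_0^1\Bigl(1-\frac{2h+\sin2h}\pi\Bigr)\psi_\alpha^2\,dx\le\Lambda .
\end{equation}

Now let $\alpha\to\infty$. Along a sequence, $\psi_\alpha$ converges uniformly, and weakly in $H^1_0$, to a function $\psi$ of unit $L^2$ norm, and $\int(\psi'^2+V\psi^2)\le\Lambda$. Since $\psi$ is log-concave, $\{\psi>0\}$ is an interval. By \eqref{eq:energy}, $h\to\pi/2$ in measure on this interval, so its length is at most $\ell$, by \eqref{eq:area}. As $V$ is strictly increasing, every subinterval of $(0,1)$ of length at most $\ell$, other than $(0,\ell)$, has first eigenvalue larger than $\Lambda$. Thus $\{\psi>0\}=(0,\ell)$, and \eqref{eq:area} gives
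\begin{equation}\label{eq:tail}
\int_\ell^1h\,dx\to0 .
\end{equation}
For large $\alpha$ in our sequence, $h\ge1$ at some point of $(0,\ell)$. If $\overline I$ met $[\ell',1]$, then \eqref{eq:conc} would give $h(x)\ge\ell'-x$ on $(\ell,\ell')$, contrary to \eqref{eq:tail}. We can therefore fix $\alpha$ such that $\phi<1$ on $[\ell',1]$. By the uniform convergence in Lemma \ref{lem:comp}, there are arbitrarily small values of $\e$ for which
\begin{equation}\label{eq:left}
E_{\ell|\Omega_\e|}\subset\{X<\ell'\}.
\end{equation}
We choose one of them so small that Theorem \ref{th:uniq} applies, that $x_\e>\ell'$, and that $\alpha<\lambda_1(\emptyset)=\e^{-2}+\lambda_0$.

Finally, keep $\e$ fixed and let $a\to0$. The normalized eigenfunction of $E_a$ converges uniformly to $u_0$, so its threshold tends to $\max u_0$. By Lemma \ref{lem:max}, $E_a$ shrinks to the point $(x_\e,0)$. For small $a$, it lies in $\{X>\ell'\}$, and (ii) follows from \eqref{eq:left}.
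\end{proof}

For Theorem \ref{th:many}, we also need to know that a limit habitat of small area is short, whatever the contrast.

\begin{lemma}\label{lem:short}
Let $V$ be fixed and let $\delta>0$. There is $\ell_0>0$, independent of $\alpha$ and $\lambda$, such that $|I|<\delta$ for every solution of \eqref{eq:ode} with $\max\phi>1$ and $\int_0^12h\le\pi\ell_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:short}]
Otherwise, there is a sequence of solutions with $|I|\ge\delta$ and $\int h\to0$. By \eqref{eq:conc}, $\max h\to0$. Hence the concave function $L=\log\phi$ tends to $0$ uniformly on $I$. On the middle half $I'$ of $I$, we then have $\sup|L'|\to0$ and $\int_{I'}|L''|\to0$. Consider
\[
F=-\frac{\phi''}\phi=-L''-L'^2=\lambda-V+\alpha\,\frac{2h+\sin2h}{\pi}.
\]
It satisfies $\int_{I'}|F|\to0$. It is also concave on $\overline I$, because $2s+\sin2s$ is increasing and concave on $[0,\pi/2]$.

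Given $x\in\overline I$, we can choose two points of $I'$, on the same side of $x$ and at distance at least $|I|/16$ from each other, at which $F=o(1)$. By concavity, $F(x)\le o(1)$, uniformly in $x$. Therefore $\phi''\ge-o(1)$ on $I=(x_-,x_+)$. Now $\phi'=o(1)$ at the midpoint of $I$, and $\phi'(x_-)\ge0\ge\phi'(x_+)$. It follows that $\phi'(x_\pm)\to0$, and that
\begin{equation}\label{eq:Ssmall}
0<S(x_\pm)=\phi'(x_\pm)^2+F(x_\pm)\le o(1).
\end{equation}
In particular, $\lambda-V(x_\pm)=F(x_\pm)\to0$, so $\lambda$ is bounded. Outside $I$, the function $\phi$ thus solves a linear equation with bounded coefficients, and $\phi(x_\pm)=1$. By Gronwall's inequality, $|\phi'(0)|$ and $|\phi'(1)|$ are bounded away from $0$. Then \eqref{eq:Ssmall} contradicts \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:many}]
Take $V(x)=\beta x$, with $\beta>0$ so small that $x_*>2/5$. Set $\delta=1/(20k)$, let $\ell_0$ be given by Lemma \ref{lem:short}, and fix $0<\ell<\min\{\ell_0,1/5\}$. As in the proof of Theorem \ref{th:half}, we find $\alpha$ and arbitrarily small values of $\e$ for which \eqref{eq:left} holds with $\ell'=1/5$.

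For this $\alpha$ and small $\e$, the projection of $E_a$ on the $X$-axis has diameter less than $2\delta$ whenever $a\le\ell|\Omega_\e|$. Indeed, consider any sequence of such sets, with $\e\to0$ and $\mu(E_a)\to\omega_0\in[0,\pi\ell]$. If $\omega_0=0$, the diameters tend to $0$ by Remark \ref{rem:small}. If $\omega_0>0$, then along a subsequence the projections lie within distance $o(1)$ of an interval of length less than $\delta$, by Lemmas \ref{lem:comp} and \ref{lem:short}.

Fix such an $\e<\e_0$, with $x_\e>2/5$ and $\alpha<\lambda_1(\emptyset)$. By Corollary \ref{cor:cont}, the abscissa of the barycenter of $E_a$ is continuous in $a$. It tends to $x_\e$ as $a\to0$, and it is less than $1/5$ for $a=\ell|\Omega_\e|$. Hence it takes each of the values $1/5+4j\delta$, for $j=1,\dots,k$. Each set $E_a$ lies within horizontal distance less than $2\delta$ of its barycenter, so the $k$ corresponding sets are pairwise disjoint.
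\end{proof}

\section{A few comments on the composite membrane problem}

In \cite{cgiko} and \cite{cgk}, the unknown is the complement $D=\Omega\setminus E$, of area $A=|\Omega|-a$, and the operator is $-\Delta+\alpha\ind_D$. This only adds $\alpha$ to the eigenvalues. Problem~4 of \cite{cgk} asks whether $A<A'$ implies $D_{\alpha,A}\subset D_{\alpha,A'}$ when the optimal configuration is unique. In the trapezoid of Theorem \ref{th:half}, $D_{\alpha,A}$ is unique for every $A$, and the inclusion fails for $A=(1-\ell)|\Omega|$ and all $A'<|\Omega|$ close enough to $|\Omega|$.

Our examples lie in the range of parameters that corresponds to actual membranes. If $E$ is optimal and $\gamma=\lambda_1(E)>0$, then
\[
\int_\Omega|\nabla u|^2\ge\int_\Omega(\gamma+\alpha\ind_{E'})u^2
\]
for all $u\in H^1_0(\Omega)$ and all $E'$ with $|E'|=|E|$. Equality holds for some $u\ne0$ exactly when $E'$ is optimal. Thus $E$ is the heavy part of the membrane of lowest frequency made of given amounts of two materials, of densities $\gamma$ and $\gamma+\alpha$. In $\Omega_\e$, the ratio of these densities is $1+O(\e^2)$. The displacement of the optimal set therefore occurs with materials that are arbitrarily close to each other.

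\section{Discussion}

We have shown that convexity of the domain and uniqueness of the optimal habitat do not force this habitat to grow by inclusion. In our examples, it is unique for every area and moves continuously, yet it can leave its earlier positions as many times as we wish. For the model \eqref{eq:model}, this means that successive enlargements of a reserve cannot in general keep it optimal at every stage.

Theorem \ref{th:uniq} also establishes the uniqueness conjectured in \cite[Conjecture 1]{cgiko} for a family of convex domains, for all areas and beyond the range where the contrast is small compared with the spectral gap. It does not settle that conjecture in general. The number $\e_0$ depends on $V$ and $\alpha$ and is obtained by compactness, so it is not explicit. Moreover, convexity of the optimal set, which is the other part of the conjecture, is proved here only for the limit habitat, through \eqref{eq:conc}.

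\end{document}
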